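\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\T}{\mathsf{T}}

\title[Transverse Markov traces on BMW algebras]{A short proof of the classification of transverse Markov traces on Birman-Murakami-Wenzl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poulain d'Andecy, Thiel and Wagner showed that a transverse Markov trace on the BMW algebras sees only the HOMFLY--PT polynomial, the Kauffman polynomial and the self-linking number. We give a short, self-contained proof. Uniqueness holds because, on at least three strands and modulo commutators, every element is a scalar plus a positive stabilization. Existence comes from one matrix, whose braid relation follows from triangularity. We also recover their inductive basis without using tangles.
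\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the theorems of Alexander and Markov, a family of traces on the braid groups that is compatible with both stabilizations yields a link invariant. On the Hecke algebras this gives the HOMFLY--PT polynomial \cite{Jo}, and on the Birman-Murakami-Wenzl (BMW) algebras \cite{BW,Mu} it gives the Kauffman polynomial \cite{Ka1}.

For links transverse to the standard contact structure, only the positive stabilization is allowed \cite{OS,Wr}. Traces compatible with this move are called transverse Markov traces. Orevkov \cite{Or} proposed looking for them on cubic quotients of the braid group algebras, and Poulain d'Andecy, Thiel and Wagner settled the BMW case.

\begin{thm*}[\cite{PTW}]
The values $\tau_2(e_1)$ and $\tau_n(1)$, $n\geq1$, can be prescribed freely and determine a unique transverse Markov trace $\tau$ on the BMW algebras. The associated invariant is a function of the self-linking number and of the HOMFLY--PT and Kauffman polynomials.
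\end{thm*}

Their proof is the only one we know. It uses an inductive basis and a closure map, both obtained from the Morton--Wassermann isomorphism with the tangle algebra \cite{Mo2}. It also uses two constructions of traces, one for each tower of algebras, in which the trace property is checked case by case on basis elements.

Our proof needs none of these. Writing $A_n$ for the BMW algebra on $n$ strands, we obtain uniqueness from the equality
\[A_{n+1}=R\cdot1+A_ns_n+[A_{n+1},A_{n+1}]\qquad(n\geq2),\]
which takes a few lines. For existence, we take ordinary matrix traces on one tensor representation and on some of its subrepresentations. The trace property is then automatic, and one geometric sum gives the stabilization property for both towers. The representation is verified from scratch: its inverse and braid relations hold because the error terms are both upper and lower triangular, with zero diagonal.

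The two other results announced in \cite{PTW} also follow. The existence and uniqueness of the Kauffman trace is Corollary \ref{classical}. The inductive basis is Theorem \ref{basis}, which we prove without assuming that $A_n$ is free or that its rank is known.

Several ingredients are borrowed. Lemma \ref{span} goes back to Birman and Wenzl \cite{BW}. The matrix is the standard $R$-matrix of type $D$ \cite{Ji}, and its weighted trace is Turaev's \cite{Tu}. Recovering two variables by letting the rank vary is classical, see \cite[\S3]{Mo2}. So is bounding the dimension of a diagram algebra from below by tensor representations, see \cite{Br} and, for a recent instance, \cite{GRS}. Proposition \ref{key} condenses two devices from \cite[\S3.3]{PTW}, namely shifting by conjugation and inserting a three-strand relation next to $e_n$. The expansion \eqref{expansion} is described in the introduction of that paper. Using a skein relation to shorten the check of the third Reidemeister move is familiar from state models \cite{Ka2}. We have not found in the literature the triangularity argument of Proposition \ref{rep}, or an algebraic proof of Theorem \ref{basis}.

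Section 1 contains the algebras, the representation and the basis. Section 2 constructs the Ocneanu and Kauffman traces, and Section 3 proves the theorem above. Subsection \ref{sec-basis}, on the basis, is not used afterwards. A reader who takes the two classical traces for granted needs only Subsection \ref{sec-def}, the statements of Section 2, and Section 3.

\section{The BMW algebras and their Hecke quotients}

Throughout,
\[z=q-q^{-1},\qquad R=\C[a^{\pm1},q^{\pm1},z^{-1}],\qquad
\delta^H=\frac{a-a^{-1}}{z},\qquad \delta=\delta^H+1.\]

\subsection{Definitions and first properties}\label{sec-def}

Let $s_1,\dots,s_{n-1}$ be the standard generators of the braid group $B_n$, and define $e_i\in RB_n$ by
\begin{equation}\label{skein}
s_i-s_i^{-1}=z(1-e_i).
\end{equation}
The BMW algebra $A_n$ is the quotient of $RB_n$ by the relations
\begin{equation}\label{bmw}
e_is_i=a^{-1}e_i,\qquad e_is_{i+1}^{\pm1}e_i=a^{\pm1}e_i.
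\end{equation}
The Hecke algebra $H_n$ is the further quotient by the relations $e_i=0$. Inside $A_{n+1}$, the symbol $A_n$ denotes the image of $A_n$.

Reversing words defines an anti-automorphism of $A_n$. We have $e_i^2=\delta e_i$ and $(s_i-a^{-1})(s_i-q)(s_i+q^{-1})=0$. Thus either of $s_i$ and $s_i^{-1}$ generates the same subalgebra $C_i$, which is spanned by $1$ and any two of $s_i,s_i^{-1},e_i$.

Let $|i-j|=1$. Conjugation by $s_is_js_i$ exchanges $s_i$ and $s_j$, so $e_is_j^{\pm1}e_i=a^{\pm1}e_i$. The braid relation also gives $s_i^{\pm1}s_j^{\pm1}e_i=e_js_i^{\pm1}s_j^{\pm1}$. Multiplying this by $e_i$ on the left yields $e_i=e_ie_js_i^{\pm1}s_j^{\pm1}$. Therefore
\begin{equation}\label{tangle}
e_ie_j=e_is_j^{\pm1}s_i^{\pm1}=s_j^{\pm1}s_i^{\pm1}e_j,\qquad
e_ie_je_i=e_is_js_ie_i=e_i.
\end{equation}

\begin{nota}
We put $y_{i,n}=s_is_{i+1}\cdots s_n$ and $x_{n,i}=y_{i,n}^{-1}$, with $y_{n+1,n}=1$. By the braid relations,
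\begin{equation}\label{slide}
s_jy_{i,n}=y_{i,n}s_{j-1}\quad(i<j\leq n),\qquad
s_jy_{i,n}=y_{i,n}s_j\quad(j<i-1).
\end{equation}
In particular, conjugation by $y_{1,n}$ induces the shift $sh:A_n\to A_{n+1}$, $s_i\mapsto s_{i+1}$.
\end{nota}

\begin{lem}\label{span}
For $n\geq1$, the following hold in $A_{n+1}$:
\begin{itemize}
\item[(i)] $A_{n+1}=A_nC_nA_n=A_n+A_ns_nA_n+A_ne_nA_n$;
\item[(ii)] $e_nA_{n+1}=e_nA_n$ and $A_{n+1}e_n=A_ne_n$;
\item[(iii)] $e_nA_ne_n\subset A_{n-1}e_n$ if $n\geq2$.
\end{itemize}
\end{lem}

\begin{proof}
The case $n=1$ is clear. Let $n\geq2$ and assume that $A_n=A_{n-1}C_{n-1}A_{n-1}$. Since $C_n$ commutes with $A_{n-1}$, (iii) follows from $e_nC_{n-1}e_n\subset Re_n$. Likewise, the relations
\[e_ns_n=a^{-1}e_n,\qquad e_ns_{n-1}s_n=e_ne_{n-1},\qquad e_ne_{n-1}s_n=e_ns_{n-1}^{-1}\]
show that $e_nA_n$ is a right ideal. This and reversal give (ii). Finally, (ii) and the equality $s_nC_{n-1}s_n^{-1}=s_{n-1}^{-1}C_ns_{n-1}$ show that the sum in (i) is stable under right multiplication by $s_n^{-1}$. It is therefore a right ideal, and it contains $1$.
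\end{proof}

\subsection{A tensor representation}\label{sec-rep}

Fix $N\geq1$, and make $K=\C(q)$ an $R$-algebra by setting $a=q^{2N-1}$. Let $V$ be a $K$-vector space with basis $(v_i)_{i\in I}$, where $I=\{\pm1,\dots,\pm N\}$. We write $[\,\cdot\,]$ for the indicator of a condition, and put
\[c_i=q^{\,i-\operatorname{sgn}i},\qquad \langle i,j\rangle=[i=j]-[i=-j].\]
Then $c_{-i}=c_i^{-1}$, and for all $i\in I$,
\begin{equation}\label{sum}
qc_i^2+z\sum_{j>i}c_j^2-z[i<0]=a.
\end{equation}
Indeed, this holds for $i=N$, and passing from $i$ to its predecessor $i'$ in $I$ adds $qc_{i'}^2-q^{-1}c_i^2-z[i=1]=0$ to the left side.

For an operator $M$ on $V\ot V$, let $M(ij;kl)$ be its entry in row $(i,j)$ and column $(k,l)$. Let $M_r$ be its action on the factors $r,r+1$ of $V^{\ot n}$. With $\T$ denoting transposition, set
\[\omega=\sum_{i\in I}c_i\,v_i\ot v_{-i},\qquad E=\omega\omega^{\T},\qquad Z=z(1-E).\]
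We define $S^+$ and $S^-$ by cutting $Z$ into two triangular parts:
\begin{equation}\label{defS}
S^{\pm}(ij;kl)=
\begin{cases}
\pm Z(ij;kl)&\text{if }\pm(l-i)>0,\\
[j=k]\,q^{\pm\langle i,j\rangle}&\text{if }l=i,\\
0&\text{if }\pm(l-i)<0.
\end{cases}
\end{equation}
Since $Z(ij;ki)=[j=k]\,z\langle i,j\rangle$, we have $S^+-S^-=Z$.

A nonzero entry of $1$, $E$ or $S^\pm$ has $\{i,j\}=\{k,l\}$ or $i+j=k+l=0$. Hence it satisfies
\begin{equation}\label{weight}
f(i)+f(j)=f(k)+f(l)\qquad\text{for every odd function }f:I\to\Z.
\end{equation}
In particular $l-i=j-k$ for such an entry, so the matrices $S^\pm$ are symmetric.

\begin{prop}\label{rep}
There is a representation $\rho$ of $A_n$ on $V^{\ot n}$ with $\rho(s_i^{\pm1})=S_i^{\pm}$ and $\rho(e_i)=E_i$.
\end{prop}

\begin{proof}
We abbreviate $S^+$ to $S$. Relation \eqref{skein} holds and distant generators commute. The other relations are checked in four steps.

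$\bullet$ Step (1): $SE=ES=a^{-1}E$. The vector $S\omega$ only has components $(i,-i)$, and they are
\[\sum_lS(i,-i;-l,l)\,c_{-l}
=c_i\Big(q^{-1}c_i^{-2}-z\sum_{l>i}c_l^{-2}+z[i<0]\Big)=a^{-1}c_i,\]
by \eqref{sum} with $q$ replaced by $q^{-1}$. So $S\omega=a^{-1}\omega$, and we conclude by symmetry.

$\bullet$ Step (2): $S^+S^-=1$. By Step (1), $S^+$ commutes with $S^-=S^+-Z$. A term $S^+(ij;pr)S^-(pr;kl)$ vanishes unless $i\leq r\leq k$, and a term $S^-(ij;pr)S^+(pr;kl)$ vanishes unless $i\geq r\geq k$. Hence $(S^+S^-)(ij;kl)=0$ unless $k=i$. For $k=i$ only $r=i$ and $p=j$ contribute, and the entry is $[l=j]$.

$\bullet$ Step (3): we have
\begin{equation}\label{fork}
E_1S_2^{\pm}E_1=a^{\pm1}E_1,\qquad S_1S_2Z_1=Z_2S_1S_2,\qquad S_2S_1Z_2=Z_1S_2S_1.
\end{equation}
Consider the maps $U_1=\omega\ot1$ and $U_2=1\ot\omega$ from $V$ to $V^{\ot3}$. They satisfy $E_r=U_rU_r^{\T}$ and $U_1^{\T}U_2=U_2^{\T}U_1=1$, so $Z_2U_1=z(U_1-U_2)=-Z_1U_2$. We claim that
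\[S_2^{\pm}U_1=S_1^{\mp}U_2.\]
The entries $(ijk;m)$ of the two sides are $c_iS^{\pm}(j,k;-i,m)$ and $c_{-k}S^{\mp}(i,j;m,-k)$. Both vanish unless $m-j=i+k$, which we assume. If $\pm(i+k)<0$, both are zero. If $i+k=0$, both equal $c_iq^{\mp\langle i,j\rangle}$. If $\pm(i+k)>0$, they are the entries of the equal maps $\pm Z_2U_1$ and $\mp Z_1U_2$.

The claim gives $U_1^{\T}S_2^{\pm}U_1=U_1^{\T}S_1^{\mp}U_2=a^{\pm1}$, whence the first relation in \eqref{fork}. It also gives $S_1S_2U_1=U_2$ and $S_2S_1U_2=U_1$, so that $S_1S_2E_1=U_2U_1^{\T}=E_2S_1S_2$. This proves the second relation, and the third is its transpose.

$\bullet$ Step (4): the braid relation. For three signs, put
\[D^{\epsilon_1\epsilon_2\epsilon_3}
=S_1^{\epsilon_1}S_2^{\epsilon_2}S_1^{\epsilon_3}-S_2^{\epsilon_3}S_1^{\epsilon_2}S_2^{\epsilon_1}.\]
By \eqref{fork} and Step (2), the three differences
\begin{align*}
D^{+++}-D^{++-}&=S_1S_2Z_1-Z_2S_1S_2,\\
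D^{++-}-D^{+--}&=S_1Z_2S_1^{-1}-S_2^{-1}Z_1S_2,\\
D^{+--}-D^{---}&=Z_1S_2^{-1}S_1^{-1}-S_2^{-1}S_1^{-1}Z_2
\end{align*}
vanish. So $D^{+++}=D^{---}$. Consider the entry $(ijk;lmp)$ of this matrix. In each product, follow the index that starts as $i$ in the first position, moves to the second, and ends as $p$ in the third. By \eqref{defS}, it cannot decrease in $D^{+++}$ and cannot increase in $D^{---}$. The entry is therefore zero unless $p=i$. If $p=i$, the index is constant along the way, and the entry of $D^{+++}$ is
\[\big(q^{\langle i,j\rangle+\langle i,k\rangle}-q^{\langle i,l\rangle+\langle i,m\rangle}\big)\,S(jk;lm).\]
This is zero by \eqref{weight} with $f=\langle i,\cdot\rangle$.
\end{proof}

\subsection{The inductive basis}\label{sec-basis}

Following \cite{PTW}, let $\mathbf b_1=\{1\}$, and let $\mathbf b_{n+1}$ be the family consisting of the elements
\[b,\qquad b\,x_{n,i},\qquad y_{i,n}\,b\qquad(b\in\mathbf b_n,\ 1\leq i\leq n).\]
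The family $\mathbf b_n$ has $(2n-1)!!$ members.

\begin{lem}\label{cosets}
For $n\geq1$, we have
\[A_{n+1}=\sum_{i=1}^{n+1}y_{i,n}A_n+\sum_{j=1}^{n}A_ne_nx_{n-1,j}.\]
\end{lem}

\begin{proof}
Write $y_i=y_{i,n}$, and call the two sums $Y$ and $\Lambda$. By \eqref{slide}, the braid $g=y_{j+1,n}y_{j,n-1}$ satisfies $s_jg=gs_n$, so $e_jy_{j+1}=ge_nx_{n-1,j}$. By Lemma \ref{span}(ii), $\Lambda$ is thus the left ideal $\sum_jA_{n+1}e_jy_{j+1}$. Note also that, by \eqref{slide},
\begin{equation}\label{pass}
C_jy_i\subset y_iA_n\qquad(i\neq j,j+1).
\end{equation}

We argue by induction on $n$, the case $n=1$ being clear. Let $n\geq2$. We first show that
\begin{equation}\label{caps}
e_jA_{n+1}\subset\Lambda+\sum_{i\neq j,j+1}e_jy_iA_n\qquad(1\leq j\leq n).
\end{equation}
Conjugating Lemma \ref{span}(ii) by the half-twist, and then using the induction hypothesis, we get
\[e_1A_{n+1}=e_1\,sh(A_n)\subset\Lambda+\sum_{i\geq2}e_1y_i\,sh(A_{n-1}).\]
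The term $i=2$ equals $sh^2(A_{n-1})\,e_1y_2$, which lies in $\Lambda$. This proves \eqref{caps} for $j=1$. To pass from $j$ to $j+1$, multiply \eqref{caps} on the left by $e_{j+1}$. By \eqref{tangle}, the left side becomes $e_{j+1}A_{n+1}$. On the right side, use \eqref{pass} for $i\neq j+2$, and use $e_{j+1}e_jy_{j+2}=e_{j+1}y_j$ for $i=j+2$.

By \eqref{pass} and \eqref{caps}, every $e_jA_{n+1}$ lies in $Y+\Lambda$. Now \eqref{pass} and the relations $s_jy_{j+1}=y_j$ and $s_jy_j=y_{j+1}+zy_j-ze_jy_j$ show that $Y+\Lambda$ is a left ideal. It contains $1$.
\end{proof}

\begin{thm}\label{basis}
For every $n\geq1$, the family $\mathbf b_n$ is an $R$-basis of $A_n$.
\end{thm}

\begin{proof}
Spanning: by induction, it suffices to show that
\[W=\sum_{i=1}^{n+1}(y_{i,n}A_n+A_nx_{n,i})\]
equals $A_{n+1}$. This is clear for $n=1$. For $n\geq2$, apply Lemma \ref{cosets} to $A_{n+1}$, and again to the factor $A_n$ in its second sum. We are left with two kinds of elements, where $b\in A_{n-1}$ and $j\leq n$.

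$\bullet$ Case (1): $y_{i,n-1}be_nx_{n-1,j}$ with $i\leq n$. As in \cite{PTW}, Relation \eqref{skein} turns this into
\[y_{i,n-1}bx_{n-1,j}+z^{-1}y_{i,n-1}bx_{n,j}-z^{-1}y_{i,n}bx_{n-1,j}\in W.\]

$\bullet$ Case (2): $be_{n-1}e_nx_{n-2,i}x_{n-1,j}$ with $i\leq n-1$. If $j\leq i$, then \eqref{slide} gives $x_{n-2,i}x_{n-1,j}=s_{n-1}^{-1}x_{n-2,j}x_{n-1,i+1}$. So the element always lies in $A_ne_{n-1}e_nC_{n-1}\xi$, where $\xi=x_{n-2,k}x_{n-1,l}$ for some $k<l\leq n$. By \eqref{tangle}, $e_{n-1}e_nC_{n-1}$ is spanned by $e_{n-1}$, $e_{n-1}s_n^{-1}$ and $e_{n-1}s_n^{-1}s_{n-1}^{-1}$. The element is then in $W$, because
\[\xi\in A_n,\qquad s_n^{-1}\xi=x_{n-2,k}x_{n,l},\qquad
s_n^{-1}s_{n-1}^{-1}\xi=x_{n,k}x_{n-1,l}=x_{n-2,l-1}x_{n,k}.\]

Independence: let $N\geq n$. The entries of $S$ and $E$ lie in $\Z[q^{\pm1}]$. At $q=1$, the operator $S$ is the flip and $E(ij;kl)=[i=-j][k=-l]$. To each pairing $d$ of the $n$ row positions and $n$ column positions, attach a matrix $M_d$ on $V^{\ot n}$. Its entry is $1$ if every row--column pair carries equal indices and every other pair carries opposite indices, and $0$ otherwise. Each $M_d$ is the value at $q=1$ of some $\rho(ue_1e_3\cdots e_{2k-1}v)$, with $k\geq0$ and $u,v$ positive braids.

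Giving the $n$ pairs of $d$ distinct absolute values produces an entry that is $1$ in $M_d$ and $0$ in every other $M_{d'}$. These $(2n-1)!!$ matrices are thus independent, so the $K$-span of $\rho(A_n)$ has dimension at least $(2n-1)!!$. Its spanning family $\rho(\mathbf b_n)$ must then be independent over $K$. The coefficients of an $R$-linear relation on $\mathbf b_n$ therefore vanish at $a=q^{2N-1}$ for all $N\geq n$, so they are zero.
\end{proof}

\section{Classical Markov traces}

\subsection{Definition}

By a trace we mean an $R$-linear map that vanishes on commutators. A Markov trace is a family of traces $t_n:A_n\to R$, $n\geq1$, such that $t_{n+1}(us_n^{\pm1})=a^{\pm1}t_n(u)$ for all $u\in A_n$.

\subsection{The Kauffman and Ocneanu traces}

We construct the two traces together. In Ocneanu's trace $\theta$, the value of a free strand is kept as an indeterminate $X$.

\begin{thm}\label{exist}
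There are traces $\kappa_n:A_n\to R$ and $\theta_n:A_n\to RX+\dots+RX^n$ such that $\kappa_1(1)=1$, $\theta_1(1)=X$, each $\theta_n$ factors through $H_n$, and for $u\in A_n$,
\begin{align*}
\kappa_{n+1}(u)&=\delta\kappa_n(u),&\kappa_{n+1}(us_n)&=a\kappa_n(u),&\kappa_{n+1}(ue_n)&=\kappa_n(u),\\
\theta_{n+1}(u)&=X\theta_n(u),&\theta_{n+1}(us_n)&=a\theta_n(u),&\theta_{n+1}(ue_n)&=0.
\end{align*}
\end{thm}

\begin{proof}
Fix $N$ as in Subsection \ref{sec-rep}. Let $J$ be either $I$ or one of the sets $I_m=\{m,\dots,N\}$ with $1\leq m\leq N$, and let $V_J$ be the span of the $v_j$ with $j\in J$. By the description of the nonzero entries preceding \eqref{weight}, $V_J^{\ot n}$ is a subrepresentation of $\rho$. The $e_i$ act on it by zero if $J\neq I$. Put $\mu v_j=c_j^2v_j$. By \eqref{weight}, $\mu^{\ot n}$ commutes with $\rho(A_n)$, so
\[T^J_n(u)=\operatorname{Tr}\big(\mu^{\ot n}\rho(u)\,\big|\,V_J^{\ot n}\big)\]
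is a trace.

For $M\in\{1,S^+,E\}$, we have $M(ij;kj)=0$ unless $k=i$. For every $i\in J$, we also have
\[\sum_{j\in J}c_j^2M(ij;ij)=
\begin{cases}
d_J:=\sum_{j\in J}c_j^2&\text{if }M=1,\\
a&\text{if }M=S^+,\\
[J=I]&\text{if }M=E.
\end{cases}\]
The middle line is \eqref{sum}, because $J$ contains every $j\in I$ with $j>i$. Summing over the last index in $T^J_{n+1}$ now gives, for $u\in A_n$,
\begin{equation}\label{rules}
\begin{gathered}
T^J_{n+1}(u)=d_JT^J_n(u),\qquad T^J_{n+1}(us_n)=aT^J_n(u),\\
T^J_{n+1}(ue_n)=[J=I]\,T^J_n(u).
\end{gathered}
\end{equation}
Moreover $T_1^J(1)=d_J$, and $d_I=\delta$ since $E^2=d_IE$.

Now let $N$ vary. By Lemma \ref{span}(i) and induction, the rules \eqref{rules} compute $T_n^J(u)$ by a procedure that does not depend on $N$. So for each $u\in A_n$ there are $\kappa_n(u)\in R$ and $\theta_n(u)\in RX+\dots+RX^n$ such that, for all $1\leq m\leq N$,
\[\kappa_n(u)\big|_{a=q^{2N-1}}=d_I^{-1}T^I_n(u),\qquad
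\theta_n(u)\big|_{a=q^{2N-1},\ X=d_{I_m}}=T^{I_m}_n(u).\]
An element of $R$ or $R[X]$ is determined by these specializations, because for each $N$ the $N$ values $d_{I_m}$ are distinct, and $a$ takes infinitely many values. Hence $\kappa_n(u)$ and $\theta_n(u)$ are well defined. Linearity and all the stated properties are inherited from the $T^J_n$.
\end{proof}

\begin{cor}\label{classical}
Up to a factor in $R$, the family $\kappa$ is the unique Markov trace satisfying $t_{n+1}(u)=\delta t_n(u)$ for all $u\in A_n$. The family $t^H=\theta|_{X=\delta^H}$ is the unique Markov trace that factors through the Hecke algebras and has $t_1(1)=\delta^H$.
\end{cor}

\begin{proof}
Since $s_n^{-1}=s_n-z+ze_n$, a negative stabilization multiplies $\kappa$ by $a-z\delta+z=a^{-1}$, and $t^H$ by $a-z\delta^H=a^{-1}$. Uniqueness follows from Lemma \ref{span}(i), as $C_n$ is spanned by $1,s_n,s_n^{-1}$, and its Hecke image by $s_n,s_n^{-1}$.
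\end{proof}

By uniqueness, these are the traces of \cite{Jo} and \cite{BW}, up to normalization. Thus, if $\bu\in B_n$ has exponent sum $w$ and closure $L$, the HOMFLY--PT and Kauffman polynomials of $L$, normalized as in \cite{PTW}, are
\begin{equation}\label{polys}
P(L)=a^{-w}t^H_n(\bu),\qquad F(L)=a^{-w}\delta\,\kappa_n(\bu).
\end{equation}

\section{Transverse Markov traces}

\subsection{Definition}

A transverse Markov trace is a family of traces $\tau_n:A_n\to R$, $n\geq1$, such that $\tau_{n+1}(us_n)=a\tau_n(u)$ for all $u\in A_n$. Its invariant $a^{-w}\tau_n(\bu)$ is unchanged by conjugation and positive stabilization of the braid $\bu\in B_n$. So is the self-linking number $sl=w-n$.

By Theorem \ref{exist}, $\kappa$ is a transverse Markov trace. So is the coefficient $\theta^{(k)}$ of $X^k$ in $\theta$, for each $k\geq1$.

\subsection{Classification}

Let $[A_{n+1},A_{n+1}]$ be the $R$-span of the commutators, and write $\equiv$ for equality modulo this submodule.

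\begin{prop}\label{key}
For $n\geq2$, we have $A_{n+1}=R\cdot1+A_ns_n+[A_{n+1},A_{n+1}]$.
\end{prop}

\begin{proof}
Iterating Lemma \ref{span}(i) gives
\[A_{n+1}=R\cdot1+\sum_{k=1}^n(A_ks_kA_k+A_ke_kA_k).\]
Conjugation by $y_{1,n}^{\,n-k}$ raises indices by $n-k$, so it carries the $k$th summand into the $n$th. Hence $A_{n+1}\equiv R\cdot1+A_ns_n+A_ne_n$. For $u\in A_n$, Lemma \ref{span}(iii) gives $v\in A_{n-1}$ with $e_nue_n=ve_n$. Then, by \eqref{tangle},
\begin{align*}
ue_n=ue_ne_{n-1}e_n&\equiv ve_ne_{n-1}\\
&=vs_{n-1}s_ne_{n-1}\equiv(e_{n-1}vs_{n-1})\,s_n\in A_ns_n.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{main}
Given $\beta,\alpha_1,\alpha_2,\ldots\in R$, exactly one transverse Markov trace satisfies $\tau_2(e_1)=\beta$ and $\tau_n(1)=\alpha_n$ for all $n\geq1$. It is
\begin{equation}\label{formula}
\tau_n=\beta\kappa_n+\sum_{k\geq1}(\alpha_k-\beta\delta^{k-1})\,\theta_n^{(k)},
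\end{equation}
and it factors through the Hecke algebras if and only if $\beta=0$.
\end{thm}

\begin{proof}
Uniqueness: $\tau_1$ is determined by $\alpha_1$, and $\tau_2$ by its values $\alpha_2,a\alpha_1,\beta$ on $1,s_1,e_1$. For $n\geq2$, Proposition \ref{key} shows that $\alpha_{n+1}$ and $\tau_n$ determine $\tau_{n+1}$.

Existence: the sum in \eqref{formula} stops at $k=n$, so it defines a transverse Markov trace. It takes the required values because
\[\kappa_n(1)=\delta^{n-1},\qquad\kappa_2(e_1)=1,\qquad\theta_n(1)=X^n,\qquad\theta_2(e_1)=0.\]
The last assertion holds because $\theta$ factors through the Hecke algebras, where $e_1=0$.
\end{proof}

\subsection{Link polynomials and the self-linking number}

It remains to read the traces $\theta^{(k)}$ off the HOMFLY--PT polynomial. Put $R_0=\C[q^{\pm1},z^{-1}]$, so that $R=R_0[a^{\pm1}]$.

\begin{thm}\label{links}
Let $\bu\in B_n$ have exponent sum $w$, self-linking number $sl$ and closure $L$. There is a unique finite expansion
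\begin{equation}\label{expansion}
a^{sl}P(L)=\sum_{k\geq1}p_k\Big(\frac{1-a^{-2}}{z}\Big)^k,\qquad p_k\in R_0,
\end{equation}
and the transverse Markov trace with parameters $\beta,\alpha_1,\alpha_2,\ldots$ satisfies
\begin{equation}\label{invariant}
a^{-w}\tau_n(\bu)=\beta\,\frac{F(L)}{\delta}+\sum_{k\geq1}(\alpha_k-\beta\delta^{k-1})\,a^{-sl-k}p_k.
\end{equation}
In particular, the invariant of every transverse Markov trace is determined by $P(L)$, $F(L)$ and $sl$.
\end{thm}

\begin{proof}
By Lemma \ref{span}(i), the image in $H_{m+1}$ of a braid is an $R$-linear combination of braids $u$ and $us_mv$ with $u,v\in B_m$. The Hecke relations $s_i-s_i^{-1}=z$ do not involve $a$, so this identity remains true when we set $a=1$ in its coefficients. We may therefore take the coefficients in $R_0$. Each rule for $\theta$ removes one strand at the cost of a factor $X$ or $a$. By induction,
\[\theta_n(\bu)=\sum_{k=1}^np_k\,a^{n-k}X^k\qquad\text{with }p_k\in R_0.\]
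Setting $X=\delta^H$ and using \eqref{polys} gives \eqref{expansion}. The expansion is unique because the powers of $1-a^{-2}$ are independent over $R_0$. Substituting $\theta_n^{(k)}(\bu)=a^{n-k}p_k$ in \eqref{formula} gives \eqref{invariant}.
\end{proof}

\begin{example}
For $\bu=s_1^{-1}\in B_2$, the link is the unknot and $sl=-3$. Then \eqref{expansion} gives $p_1=1$ and $p_2=-z$. Formula \eqref{invariant} becomes $\tau_2(s_1^{-1})=a\alpha_1-z\alpha_2+z\beta$, in agreement with \eqref{skein}.
\end{example}

\begin{rem}
No positive power of $a$ occurs on the right side of \eqref{expansion}. This is the Morton--Franks--Williams inequality $sl\leq-\deg_aP(L)$ of \cite{FW,Mo1}.
\end{rem}

\begin{thebibliography}{PTW}

\bibitem[BW]{BW} J.~S. Birman and H. Wenzl, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. 313 (1989), 249--273.

\bibitem[Br]{Br} R. Brauer, \emph{On algebras which are connected with the semisimple continuous groups}, Ann. of Math. 38 (1937), 857--872.

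\bibitem[FW]{FW} J. Franks and R.~F. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. 303 (1987), 97--108.

\bibitem[GRS]{GRS} M. Gao, H. Rui and L. Song, \emph{A basis theorem for the affine Kauffmann category and its cyclotomic quotients}, arXiv:2006.09626.

\bibitem[Ji]{Ji} M. Jimbo, \emph{Quantum $R$ matrix for the generalized Toda system}, Comm. Math. Phys. 102 (1986), 537--547.

\bibitem[Jo]{Jo} V.~F.~R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987), 335--388.

\bibitem[Ka1]{Ka1} L.~H. Kauffman, \emph{An invariant of regular isotopy}, Trans. Amer. Math. Soc. 318 (1990), 417--471.

\bibitem[Ka2]{Ka2} L.~H. Kauffman, \emph{Knots and physics}, World Scientific, 1991.

\bibitem[Mo1]{Mo1} H.~R. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 107--109.

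\bibitem[Mo2]{Mo2} H.~R. Morton, \emph{A basis for the Birman-Wenzl algebra} (based on joint work with A.~J. Wassermann), arXiv:1012.3116.

\bibitem[Mu]{Mu} J. Murakami, \emph{The Kauffman polynomial of links and representation theory}, Osaka J. Math. 24 (1987), 745--758.

\bibitem[Or]{Or} S.~Yu. Orevkov, \emph{Cubic Hecke algebras and invariants of transversal links}, arXiv:1307.5862.

\bibitem[OS]{OS} S.~Yu. Orevkov and V.~V. Shevchishin, \emph{Markov theorem for transversal links}, J. Knot Theory Ramifications 12 (2003), 905--913.

\bibitem[PTW]{PTW} L. Poulain d'Andecy, A.-L. Thiel and E. Wagner, \emph{Inductive basis on Birman-Murakami-Wenzl algebras and (transverse) Markov traces}, arXiv:1711.08670.

\bibitem[Tu]{Tu} V.~G. Turaev, \emph{The Yang-Baxter equation and invariants of links}, Invent. Math. 92 (1988), 527--553.

\bibitem[Wr]{Wr} N.~C. Wrinkle, \emph{The Markov theorem for transverse knots}, arXiv:math/0202055.

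\end{thebibliography}

\end{document}
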